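\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\numberwithin{equation}{section}

\title[Projective rings of integers that are not free]{Rings of integers that are projective but not free over their associated orders}
\author{Claude}
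\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ring of integers of a Galois extension of $p$-adic fields or number fields can be projective over its associated order without being locally free, and that it can then require arbitrarily many generators. For dihedral extensions of degree $2p$ of an arbitrary $p$-adic field, we give necessary and sufficient conditions for the ring of integers to be projective but not free. The smallest such extensions have degree $26$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a finite Galois extension $L/K$ of $p$-adic fields or number fields, with Galois group $G$. The ring of integers $\OO_L$ is a module over its associated order
\[
\A_{L/K}=\{\lambda\in K[G] : \lambda\OO_L\subseteq\OO_L\},
\]
and a basic problem of Galois module theory is to decide when this module is locally free. By Noether's theorem, it is so if $L/K$ is tamely ramified. Leopoldt \cite{Leo} proved that it is even free if $L$ is abelian over $K=\Q$, and Berg\'e \cite{Ber72} did the same for dihedral extensions of $\Q$ of degree $2p$. In general, local freeness fails. For cyclic extensions of degree $p$ of a $p$-adic field, the failures were determined by F.~Bertrandias, J.-P.~Bertrandias and Ferton \cite{BF,BBF}. Ferton \cite{Fer} also studied dihedral extensions of degree $2p$, and later work is surveyed in \cite{Tho}.

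A locally free module is projective. Projectivity is the easier property to work with. For instance, it descends from an extension of number fields to each of its completions \cite[Proposition~2]{Ber79}. Over the group ring $\OO_K[G]$ the two properties are equivalent, by a theorem of Swan \cite{Swa}. Over the associated order, their equivalence is known in the following situations.

\begin{theorem}[Hattori \cite{Hat}]\label{thm:hattori-intro}
If $G$ is abelian, then $\OO_L$ is projective over $\A_{L/K}$ if and only if it is locally free over $\A_{L/K}$.
\end{theorem}

\begin{theorem}[Berg\'e {\cite[Proposition~7]{Ber79}}]\label{thm:berge-intro}
Let $K/\Q_p$ be unramified and let $L/K$ be dihedral. Then $\OO_L$ is projective over $\A_{L/K}$ if and only if it is free over $\A_{L/K}$.
\end{theorem}

Berg\'e's study of projectivity in \cite{Ber79} leaves open whether the two properties agree for every Galois extension. Lattices that are projective but not locally free over an order are easy to write down, so the question is whether arithmetic excludes them. We have found neither a proof nor a counterexample in the literature. In this article we answer the question in the negative. We write $e_K$ for the absolute ramification index of a $p$-adic field $K$.

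\begin{theorem}\label{thm:26}
Every $13$-adic field $K$ with $e_K=10$ has a dihedral extension $L$ of degree $26$ such that $\OO_L$ is projective but not free over $\A_{L/K}$.
\end{theorem}

When $\OO_L$ is free over $\A_{L/K}$, it is generated by one element. Projectivity imposes no bound at all on the number of generators.

\begin{theorem}\label{thm:many}
Let $n\geq2$. Let $p$ be one of the infinitely many primes with
\[
p\equiv n^2+n+1 \pmod{n(n^2+1)}\qquad\text{and}\qquad p>n^2+n+1 .
\]
Then every $p$-adic field $K$ with $e_K=p-1-n$ has a Galois extension $L$ with group $C_p\rtimes C_n$ such that $\OO_L$ is projective over $\A_{L/K}$ and its minimal number of generators over $\A_{L/K}$ is $n$.
\end{theorem}

\begin{corollary}\label{cor:global}
For every $n\geq2$ there is a Galois extension of number fields $L/K$ such that $\OO_L$ is projective over $\A_{L/K}$, but its completion at some prime of $K$ cannot be generated by fewer than $n$ elements. For $n=2$ one can take $L/K$ to be dihedral of degree $26$.
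\end{corollary}

For dihedral extensions of degree $2p$ we determine all the counterexamples, with no restriction on the base field.

\begin{theorem}\label{thm:dihedral}
Let $p$ be an odd prime and let $L/K$ be a dihedral extension of $p$-adic fields of degree $2p$. If $L/K$ is not totally ramified, then $\OO_L$ is free over $\A_{L/K}$ whenever it is projective.

Suppose that $L/K$ is totally ramified. Let $b$ be its positive ramification jump in the lower numbering and put $a=2pe_K-(p-1)b$. Then $\OO_L$ is projective but not free over $\A_{L/K}$ if and only if $0<a<p$ and the integer $d$ defined by
\[
d\equiv p-a \pmod{2a},\qquad |d|<a,
\]
satisfies one of the following conditions:
\begin{enumerate}
\item $d\neq1$, $d\equiv1\pmod 4$ and $d$ divides $2a-1$; or
\item $d>1$, the remainder $\gamma$ of $a$ modulo $d$ is even, and $2\gamma$ divides $d-1$.
\end{enumerate}
\end{theorem}

For these groups, this shows how far Theorem~\ref{thm:berge-intro} extends to ramified base fields. Both of the following bounds are sharp by Theorem~\ref{thm:26}.

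\begin{corollary}\label{cor:small}
In the situation of Theorem~\ref{thm:dihedral}, suppose that $p\leq 11$ or $e_K\leq9$. Then $\OO_L$ is projective over $\A_{L/K}$ if and only if it is free.
\end{corollary}

All of these examples are deeply ramified. Some condition of this kind is necessary, whatever the Galois group.

\begin{theorem}\label{thm:different}
Let $L/K$ be a finite Galois extension of $p$-adic fields whose different is not divisible by $p$. Then $\OO_L$ is projective over $\A_{L/K}$ if and only if it is free.
\end{theorem}

Theorem~\ref{thm:different} is proved in \S\ref{sec:clean}, using Berg\'e's results on induced lattices. The other results rest on an explicit description of $\OO_L$ when $G\cong C_p\rtimes C_n$ and the ramification is almost maximal. Apart from a free summand, $\OO_L$ is then a direct sum of $n$ lattices, each encoded by a cycle of an explicit permutation. In \S\ref{sec:metacyclic} we show that such a lattice is projective precisely when its cycle has a vertex with a certain minimality property. Freeness fails if these vertices all belong to the same character of $C_n$. We construct the examples in \S\ref{sec:examples} and prove Theorem~\ref{thm:dihedral} in \S\ref{sec:dihedral}. No computer calculations are needed.

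\subsection*{Notation and conventions}
Modules are left modules. A $p$-adic field is a finite extension $K$ of $\Q_p$, and $v_K$ is its normalised valuation. We write $\mathfrak D_{L/K}$ for the different of $L/K$, and $C_n$ for the cyclic group of order $n$. In a semidirect product $C_p\rtimes C_n$ the action is always faithful, so $n$ divides $p-1$. For a finite group $P$ we put $e_P=|P|^{-1}\sum_{g\in P}g$.

\section{Clean orders and reduction to the inertia subgroup}\label{sec:clean}

\subsection{Clean orders}
Let $K$ be a $p$-adic field and let $G$ be a finite group. An $\OO_K$-order $\Lambda$ in $K[G]$ is called \emph{clean} if every projective $\Lambda$-lattice that spans a free $K[G]$-module is free. Commutative orders are clean \cite{Hat}, and this gives Theorem~\ref{thm:hattori-intro}.

\begin{lemma}\label{lem:clean}
Write $\Lambda=Q_1\oplus\dots\oplus Q_s$ with each $Q_i$ indecomposable. If the characters of the modules $K\otimes Q_i$ are linearly independent, then $\Lambda$ is clean.
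\end{lemma}

\begin{proof}
By the Krull--Schmidt theorem, a projective lattice is a direct sum of copies of the $Q_i$. By hypothesis, its character determines the multiplicities.
\end{proof}

\subsection{Induction from the inertia subgroup}
We need the following result of Berg\'e. An exposition is given in \cite[\S6]{Ferri}.

\begin{prop}[{\cite[Proposition~3]{Ber79}}]\label{prop:berge}
Let $H$ be a normal subgroup of $G$. Let $M$ be an $\OO_K[H]$-lattice spanning a free $K[H]$-module of rank one, with associated order $\A\subseteq K[H]$, and put $\A^*=\bigcap_{g\in G}g\A g^{-1}$. Then the associated order of $\Ind_H^GM$ is $\Ind_H^G\A^*$, and $\Ind_H^GM$ is projective over this order if and only if $M$ is projective over $\A^*$.
\end{prop}

\begin{corollary}\label{cor:inertia}
Let $L/K$ be a Galois extension of $p$-adic fields with inertia subgroup $I$, and let $K'=L^I$. Suppose that every $\OO_{K'}$-order between $\OO_{K'}[I]$ and $\A_{L/K'}$ is clean. If $\OO_L$ is projective over $\A_{L/K}$, then it is free.
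\end{corollary}

\begin{proof}
Let $G=\Gal(L/K)$. As $K'/K$ is unramified, there is an isomorphism of $\OO_{K'}[G]$-lattices $\OO_{K'}\otimes_{\OO_K}\OO_L\cong\Ind_I^G\OO_L$. This lattice is projective over its associated order $\OO_{K'}\otimes\A_{L/K}$. By Proposition~\ref{prop:berge}, applied over $K'$, the lattice $\OO_L$ is projective over $\A^*=\bigcap_g g\A_{L/K'}g^{-1}$. Since $\A^*$ is clean, $\OO_L\cong\A^*$. Inducing to $G$ gives $\OO_{K'}\otimes\OO_L\cong\OO_{K'}\otimes\A_{L/K}$. Thus the direct sums of $[K':K]$ copies of $\OO_L$ and of $\A_{L/K}$ are isomorphic over $\A_{L/K}$, and the Krull--Schmidt theorem completes the proof.
\end{proof}

\subsection{Extensions whose different is not divisible by $p$}
The idea of excluding idempotents by bounding their coefficients comes from work on the indecomposability of rings of integers; see \cite{Miy}, for example.

\begin{proof}[Proof of Theorem~\ref{thm:different}]
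By Corollary~\ref{cor:inertia}, it suffices to assume that $L/K$ is totally ramified and to show that every order $\Lambda$ between $\OO_K[G]$ and $\A_{L/K}$ is clean.

The ring $\mathrm{End}_{\OO_K}(\OO_L)$ is spanned by the maps
\[
y\longmapsto x\,\Tr_{L/K}(x'y)=\sum_{g\in G}x\,g(x')\,g(y),\qquad x\in\OO_L,\ x'\in\mathfrak D_{L/K}^{-1}.
\]
By the linear independence of automorphisms, the coefficients of every element of $\Lambda$ lie in $\mathfrak D_{L/K}^{-1}$. As $p^{-1}\notin\mathfrak D_{L/K}^{-1}$, any coefficient that is rational lies in $\Z_p$.

Write $G=P\rtimes C$, where $P$ is a $p$-group and $C$ is cyclic of order prime to $p$. Each character $\chi$ of $C$ takes values in $K$ and gives an idempotent $\eps_\chi\in\OO_K[C]$, with $\dim_K K[G]\eps_\chi=|P|$. Let $f\in\eps_\chi\Lambda\eps_\chi$ be an idempotent. Its coefficient at $1\in G$ is $\dim_K(K[G]f)/|G|$, so $|P|$ divides $\dim_K K[G]f$. Hence $f=0$ or $f=\eps_\chi$, and $\Lambda\eps_\chi$ is indecomposable. The only character of $G/P\cong C$ that occurs in $K[G]\eps_\chi$ is $\chi$. Therefore Lemma~\ref{lem:clean} applies to $\Lambda=\bigoplus_\chi\Lambda\eps_\chi$.
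\end{proof}

\section{Associated orders in metacyclic extensions}\label{sec:metacyclic}

\subsection{Ramification}\label{subsec:ram}
Let $p$ be an odd prime, let $n\geq2$ divide $p-1$, and put $N=pn$. Let $K$ be a $p$-adic field with uniformiser $\pi$. Let $L/K$ be a totally ramified Galois extension with group
\[
G=\langle\sigma\rangle\rtimes\langle\tau\rangle\cong C_p\rtimes C_n .
\]
Put $P=\langle\sigma\rangle$, $F=L^P$ and $\A=\A_{L/K}$. Let $b$ be the ramification jump of $L/F$, which is the positive lower jump of $L/K$, and define
\begin{equation}\label{eq:a}
a=Ne_K-(p-1)b .
\end{equation}
Thus $a\equiv b\pmod p$ and $n\mid a$. We use the following standard facts; see \cite[IV \S2, V \S3]{Ser} and \cite[III \S\S1--2]{FV}.
\begin{itemize}
\item Since $\tau$ acts faithfully on $P$, we have $\gcd(b,n)=1$.
\item We have $a\geq0$, and $p\mid b$ if and only if $a=0$. In that case $F$ contains a primitive $p$th root of unity $\zeta_p$, and $L=F(\alpha)$ with $\alpha^p$ a uniformiser of $F$.
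\item If $p\nmid v_L(x)$, then $v_L((\sigma-1)x)=v_L(x)+b$.
\item We have $v_L(\mathfrak D_{L/F})=(p-1)(b+1)=v_L(p)+p-1-a$.
\end{itemize}
The last of these shows that
\begin{equation}\label{eq:almostmax}
e_P\in\A\iff a<p .
\end{equation}
When this holds, the ramification is said to be almost maximal.

\begin{lemma}\label{lem:exist}
Let $K$ be a $p$-adic field and let $n\geq 2$ divide $p-1$. Every integer $b$ with $0<b<Ne_K/(p-1)$ and $\gcd(b,N)=1$ is the jump of an extension $L/K$ as above.
\end{lemma}

\begin{proof}
Let $F=K(\pi^{1/n})$, which is cyclic of degree $n$ over $K$, and let $U^i$ denote its higher unit groups. By \cite[I \S5]{FV}, the image of $U^b$ in $W=F^\times/F^{\times p}U^{b+1}$ is non-trivial. The group $\Gal(F/K)$ acts on this image through the $b$th power of a faithful $\mathbb F_p^\times$-valued character, and this power $\chi$ is again faithful. As $W$ is semisimple over $\mathbb F_p[\Gal(F/K)]$, there is an equivariant homomorphism $W\to\mathbb F_p(\chi)$ that is non-trivial on $U^b$. Its kernel corresponds by local class field theory to the required field $L$.
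\end{proof}

\subsection{A basis of the associated order}
For the rest of this section we assume that $a>0$, so that $p\nmid b$.

The ring $(1-e_P)\Z_p[P]\cong\Z_p[\zeta_p]$ has a uniformiser $X$ with
\begin{equation}\label{eq:X}
X^{p-1}=-p(1-e_P).
\end{equation}
The element $X$ is the product of $\sigma-1$ and a unit of $\Z_p[P]$. Such units preserve valuations, so $v_L(Xx)=v_L(x)+b$ whenever $p\nmid v_L(x)$. By \eqref{eq:X}, conjugation by $\tau$ multiplies $X$ by a root of unity in $\Z_p$.

As $L/L^{\langle\tau\rangle}$ is totally and tamely ramified, $L$ has a uniformiser $\varpi$ with $\tau\varpi=\theta\varpi$, where $\theta\in\Z_p$ is a primitive $n$th root of unity. Any eigenvector $x\in L$ of $\tau$ has eigenvalue $\theta^{v_L(x)}$, and we call $v_L(x)\bmod n$ its \emph{weight}. In particular $\tau X\tau^{-1}=\theta^bX$. For $w\in\Z/n\Z$, let $\eps_w\in\Z_p[\langle\tau\rangle]$ be the idempotent on which $\tau$ acts by $\theta^w$. The elements $X^k\eps_w$ with $0\leq k\leq p-1$ form a $K$-basis of $K[G]$.

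For integers $u\equiv b\pmod p$, define $y_u$ by $y_u=\varpi^u$ if $0\leq u<N$, and $y_{u+N}=\pi y_u$. Then
\begin{equation}\label{eq:val}
v_L(X^jy_u)=u+jb\qquad(0\leq j\leq p-1).
\end{equation}
Every integer occurs exactly once as such a valuation. Hence the eigenvectors $X^jy_u$ with valuation in $[0,N)$ form an $\OO_K$-basis of $\OO_L$.

\begin{remark}
Bases built from powers of $\sigma-1$ go back to \cite{BF}, and $X$ is the generator familiar from the work of Tate and Oort \cite{TO}. Gil-Mu\~noz \cite{Gil24,Gil26} uses the corresponding generator for the Hopf--Galois structure of an extension of degree $p$. The algebra is commutative there, and his freeness criterion \cite[Theorem~1.4]{Gil26} is the analogue of Proposition~\ref{prop:criterion}(i) below.
\end{remark}

\begin{lemma}\label{lem:monomial}
If $\sum_{k,w}c_{k,w}X^k\eps_w$ belongs to $\A$, then so does each of its terms.
\end{lemma}

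\begin{proof}
Since $\eps_w\in\A$, it suffices to consider an element $\lambda=\sum_{k=0}^{p-1}c_kX^k\eps_w$ of $\A$. Choose $u\in[0,N)$ with $u\equiv b\pmod p$ and $u\equiv w\pmod n$. By \eqref{eq:val}, the non-zero terms of $\lambda y_u$ have distinct valuations, so $c_0\in\OO_K$. We may therefore assume that $c_0=0$. Now let $z$ be any element of weight $w$ in the above basis of $\OO_L$. By \eqref{eq:val} and the relation $X^p=-pX$, the valuations of $Xz,\dots,X^{p-1}z$ are distinct modulo $p$. As $\lambda z$ is integral, so is each $c_kX^kz$.
\end{proof}

\subsection{A criterion for projectivity}\label{subsec:criterion}
Now suppose that $0<a<p$. By \eqref{eq:almostmax}, we have
\[
\OO_L=\OO_F\oplus M\qquad\text{and}\qquad\A\cong\OO_K[G/P]\times\Lambda,
\]
where $M=(1-e_P)\OO_L$ and $\Lambda=(1-e_P)\A$. The summand $\OO_F$ is free of rank one over $\OO_K[G/P]$, so it remains to study $M$ over $\Lambda$. When working in $K\Lambda$, we write $1$ for its identity element $1-e_P$.

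On the integers prime to $p$, define
\[
\varphi(u)=\begin{cases}u+b&\text{if }p\nmid u+b,\\ u+b+a&\text{if }p\mid u+b.\end{cases}
\]
By \eqref{eq:a}, we have $\varphi^{p-1}(u)=u+Ne_K$.

\begin{definition}
A \emph{vertex} is an integer $u$ with $0<u<N$ and $p\nmid u$. Its \emph{weight} is $u\bmod n$. Reduction of $\varphi$ modulo $N$ gives a permutation $\bar\varphi$ of the vertices, with $n$ \emph{cycles} of length $p-1$. For $k\geq0$ put
\[
h_k(u)=\fl{\varphi^k(u)/N},\qquad m_k(w)=\min\{h_k(u): u\text{ a vertex of weight }w\}.
\]
A vertex $u$ of weight $w$ is \emph{minimal} if $h_k(u)=m_k(w)$ for all $k\geq0$.
\end{definition}

The permutation $\bar\varphi$ adds $b$ to the weight, and
\begin{equation}\label{eq:cocycle}
h_{k+l}(u)=h_k(u)+h_l(\bar\varphi^k(u)),\qquad h_{k+p-1}(u)=h_k(u)+e_K .
\end{equation}
In particular, minimality can be tested on any $p-1$ consecutive values of $k$.

\begin{lemma}\label{lem:model}
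The lattice $M$ has an $\OO_K$-basis $(x_u)$, indexed by the vertices, such that $x_u$ is an eigenvector of weight $u$ and
\begin{equation}\label{eq:action}
X^kx_u\in\pi^{h_k(u)}\OO_K^\times\, x_{\bar\varphi^k(u)}\qquad(k\geq0).
\end{equation}
The elements $\pi^{-m_k(w)}X^k\eps_w$, with $0\leq k\leq p-2$ and $w\in\Z/n\Z$, form an $\OO_K$-basis of $\Lambda$.
\end{lemma}

\begin{proof}
Every integer prime to $p$ is uniquely of the form $u+jb$ with $u\equiv b\pmod p$ and $0\leq j\leq p-2$. Put $x_{u+jb}=(1-e_P)X^jy_u$. For $j\geq1$ this element has valuation $u+jb$. For $j=0$ we have $x_u=-p^{-1}X^{p-1}y_u$, which has valuation $u-a$. This is the largest multiple of $p$ below $u$, and it is congruent to $u$ modulo $n$.

It follows that the $n(p-1)$ elements indexed by vertices have the stated weights and have distinct valuations in $[0,N)$. They therefore form a basis of $M=\OO_L\cap(1-e_P)L$. For every $u$ prime to $p$ we have $x_{u+N}=\pi x_u$, and $Xx_u$ is a unit multiple of $x_{\varphi(u)}$ by \eqref{eq:a} and \eqref{eq:X}. This proves \eqref{eq:action}. The last assertion follows from \eqref{eq:action} and Lemma~\ref{lem:monomial}.
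\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $0<a<p$.
\begin{enumerate}
\item $\OO_L$ is projective over $\A$ if and only if every cycle contains a minimal vertex.
\item If one can choose a minimal vertex in each cycle so that the $n$ weights are distinct, then $\OO_L$ is free over $\A$.
\item If every cycle contains a minimal vertex and all minimal vertices have the same weight, then the minimal number of generators of $\OO_L$ over $\A$ is $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $M=\bigoplus_CM_C$, where $C$ runs over the cycles and $M_C=\bigoplus_{u\in C}\OO_Kx_u$. For $u\in C$, let $f_u\colon\Lambda\eps_u\to M_C$ be the map $\lambda\mapsto\lambda x_u$. By Lemma~\ref{lem:model}, $f_u$ becomes an isomorphism after tensoring with $K$, and it is itself an isomorphism if $u$ is minimal. Since $\Lambda=\bigoplus_w\Lambda\eps_w$, this proves (ii) and the `if' part of (i).

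Suppose that $M_C$ is projective. The surjection $\bigoplus_{u\in C}\Lambda\eps_u\to M_C$ splits, so there are $\Lambda$-homomorphisms $s_u\colon M_C\to\Lambda\eps_u$ with $\sum_uf_us_u=\mathrm{id}$. As $s_u(x_u)\in\eps_u\Lambda\eps_u$, we can write
\[
s_u(x_u)=z_u\eps_u,\qquad z_u=\sum_{0\leq k\leq p-2,\ n\mid k}c_{u,k}X^k,
\]
with $c_{u,k}\in K$ and $c_{u,0}\in\OO_K$. The element $z_u$ is central and $x_u$ generates $KM_C$, so $f_us_u$ is multiplication by $z_u$. The operators $1,X,\dots,X^{p-2}$ on $M_C$ are linearly independent. Hence $\sum_uc_{u,0}=1$, and $c_{u,0}$ is a unit for some $u\in C$. For this $u$ and $0\leq k\leq p-2$, the element
\[
s_u\bigl(\pi^{-h_k(u)}X^kx_u\bigr)=\pi^{-h_k(u)}X^kz_u\eps_u
\]
of $\Lambda$ has coefficient $c_{u,0}\pi^{-h_k(u)}$ at $X^k\eps_u$. Lemma~\ref{lem:model} gives $h_k(u)\leq m_k(u)$. Thus $u$ is minimal, which completes the proof of (i).

In the situation of (iii), let $w$ be the common weight. Then $M\cong(\Lambda\eps_w)^n$, so $n$ generators suffice. Let $J=\Lambda(1-\eps_w)\Lambda+\pi\Lambda$. Then $M/JM\cong(\Lambda/J)^n$ and $\Lambda/J$ is a finite ring, so it is enough to show that $M\neq JM$.

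Let $u$ be minimal and suppose that $x_u\in JM=\Lambda(1-\eps_w)M+\pi M$. By Lemma~\ref{lem:model}, there are a vertex $u'$ of weight $w'\neq w$ and an integer $k$ such that $\bar\varphi^k(u')=u$ and $h_k(u')=m_k(w')$. By \eqref{eq:cocycle}, for every $l\geq0$ we have
\[
h_{k+l}(u')=m_k(w')+m_l(w)\leq m_{k+l}(w').
\]
Hence $u'$ is minimal, contrary to the hypothesis.
\end{proof}

If $n=2$ and both cycles contain minimal vertices, then either (ii) or (iii) applies. This gives the following.

\begin{corollary}\label{cor:criterion}
Suppose that $n=2$ and $0<a<p$. Then $\OO_L$ is projective but not free over $\A$ if and only if both cycles contain minimal vertices and all minimal vertices have the same weight.
\end{corollary}

\section{Projective rings of integers that are not free}\label{sec:examples}

\subsection{A dihedral extension of degree $26$}

\begin{proof}[Proof of Theorem~\ref{thm:26}]
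Take $p=13$ and $n=2$. By Lemma~\ref{lem:exist}, there is an extension with $b=21$, and for it $a=260-252=8$. The two cycles are the first two rows below. The function $h_1$ takes the same values along both, shown in the third row.
\[
\begin{array}{c|cccccccccccc}
\text{first cycle}&1&22&17&12&7&2&23&18&21&16&11&6\\
\text{second cycle}&3&24&19&14&9&4&25&20&15&10&5&8\\ \hline
h_1&0&1&1&1&1&0&1&1&1&1&1&1
\end{array}
\]
By \eqref{eq:cocycle}, $h_k(u)$ is the sum of $k$ cyclically consecutive entries of the third row, beginning below $u$. For every $k$, this sum is least when it begins in the first column. Hence $1$ and $3$ are minimal. An even minimal vertex would have $h_1=0$, so it would be $2$ or $4$. But $h_7(2)=h_7(4)=6$, whereas $h_7(6)=5$. Thus all minimal vertices are odd, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\subsection{Extensions requiring many generators}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
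There are infinitely many such primes because $n^2+n+1$ is prime to $n(n^2+1)$. Put $\beta=n^2+1$. Then
\[
p=q\beta+n\qquad\text{with}\qquad q\equiv1\pmod n,\quad q>n .
\]
In particular $p\equiv\beta\equiv1\pmod n$. Take $b=N-\beta$, which is prime to $N$. With $e_K=p-1-n$, formula \eqref{eq:a} gives $a=p-\beta$. Thus Lemma~\ref{lem:exist} provides an extension $L/K$, and $0<a<p$. We verify the hypotheses of Proposition~\ref{prop:criterion}(iii).

Call a vertex $u$ a \emph{drop} if $u<\beta$. Then $h_1(u)=0$ if $u$ is a drop, and $h_1(u)=1$ otherwise. Hence $k-h_k(u)$ is the number of drops among the $k$ consecutive vertices beginning at $u$.

For $1\leq c\leq n$, the $c$th cycle consists of the residues of $cp-j\beta$ modulo $N$, for $j=1,\dots,p-1$ in this order. The vertex in position $j$ has weight $c-j$. It is a drop if and only if $j=\fl{sp/\beta}$ for some $s\equiv c\pmod n$ with $1\leq s\leq n^2$. Write $s=c+tn$ with $0\leq t\leq n-1$. Since $sn=t\beta+(cn-t)$ and $0<cn-t<\beta$, the drops are in the positions
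\[
j=cq+tg\qquad(0\leq t\leq n-1),\qquad\text{where }g=nq+1 .
\]
Thus, in every cycle, the drop with index $t$ has weight $-t$. Successive drops are at distance $g$, except that the distance from the last drop back to the first is
\[
p-1-(n-1)g=g+q-1 .
\]

For $k\leq p-1$, any $k$ consecutive vertices include at most $\min(n,\lceil k/g\rceil)$ drops. Equality holds if they begin at the drop with index $0$. So every cycle contains a minimal vertex of weight $0$.

Suppose that $u$ is minimal of weight $-t$, where $1\leq t\leq n-1$. Taking $k=1$ shows that $u$ is a drop, necessarily with index $t$. Now take $k=(n-1)g+n$. The $k$ consecutive vertices beginning at $u$ include fewer than $n$ drops, because $k-1<(n-1)g+q-1$. On the other hand, the vertex $n-t$ steps before the drop with index $0$ also has weight $-t$, and the $k$ consecutive vertices beginning there include all $n$ drops of the cycle. This contradiction shows that every minimal vertex has weight $0$.
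\end{proof}

\subsection{Extensions of number fields}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
Let $L/K$ be a local extension from Theorem~\ref{thm:26} or~\ref{thm:many}, with group $G$. By Krasner's lemma, $L$ contains a dense number field. Let $L_0$ be the compositum of its conjugates under $G$ and put $K_0=L_0^G$. Then $L_0/K_0$ is Galois with group $G$, and its completion at some prime $\mathfrak p$ of $K_0$ is $L/K$.

Let $S$ be the set of the other finite primes of $K_0$ that ramify in $L_0$. By weak approximation and Krasner's lemma, there is a field extension $E/K_0$ of degree $|G|$ in which $\mathfrak p$ splits completely and such that $E\otimes K_{0,\mathfrak q}\cong L_0\otimes K_{0,\mathfrak q}$ for all $\mathfrak q\in S$. (An auxiliary inert prime ensures that $E$ is a field.) The extension $L_0E/E$ has group $G$ and has completion $L/K$ at each prime above $\mathfrak p$. It is unramified at all other finite primes, so its ring of integers is locally free there. Projectivity can be checked after completion, and associated orders commute with completion. Hence $L_0E/E$ has the required properties.
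\end{proof}

\section{Dihedral extensions of degree $2p$}\label{sec:dihedral}

In this section we prove Theorem~\ref{thm:dihedral}. Throughout, $p$ is odd, $L/K$ is a dihedral extension of $p$-adic fields of degree $2p$, and $\A=\A_{L/K}$. We call $L/K$ \emph{exceptional} if $\OO_L$ is projective but not free over $\A$.

\subsection{Reduction to almost-maximal ramification}

\begin{prop}\label{prop:reduction}
If $L/K$ is exceptional, then it is totally ramified and $0<a<p$.
\end{prop}

\begin{proof}
If $L/K$ is not totally ramified, then its inertia subgroup is abelian. Commutative orders are clean, so $L/K$ is not exceptional by Corollary~\ref{cor:inertia}. We may therefore use the notation of \S\ref{sec:metacyclic} with $n=2$. As $a$ is even, it remains to exclude $a>p$ and $a=0$.

Suppose that $a>p$. We claim that if $\A\eps_w$ is decomposable, then $e_P\eps_w\in\A$. Since $\eps_wK[G]\eps_w=K[X^2]\eps_w$, a decomposition gives an idempotent $f\neq0,1$ of $K[P]$ with $f\eps_w\in\A$. After replacing $f$ by $1-f$ if necessary, we have $fe_P=0$, so $f=\sum_{k=1}^{p-1}c_kX^k$. By \eqref{eq:X}, the trace of $f$ on $K[P]$ is $-p(p-1)c_{p-1}$. This trace is an integer between $1$ and $p-1$, so $pc_{p-1}$ is a unit. Lemma~\ref{lem:monomial} now shows that $(1-e_P)\eps_w=-p^{-1}X^{p-1}\eps_w$ belongs to $\A$, which proves the claim.

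By \eqref{eq:almostmax} we have $e_P\notin\A$, so $\A\eps_w$ is indecomposable for some $w$. The character of $K[G]\eps_{w+1}$ is multiplicity-free and does not contain the linear character that occurs in $K[G]\eps_w$. Hence $\A$ is clean by Lemma~\ref{lem:clean}, and $L/K$ is not exceptional.

Suppose that $a=0$. Then $b=2pe_K/(p-1)$ is odd, so $p-1\nmid e_K$ and $\zeta_p\notin K$. Hence $F=K(\zeta_p)$ and $\tau\zeta_p=\zeta_p^{-1}$. With $\alpha$ as in \S\ref{subsec:ram}, the eigenspaces $F\alpha^i$ of $\sigma$ are therefore stable under $G$, and $\OO_L=\bigoplus_{i=0}^{p-1}\OO_F\alpha^i$. We have $K[G]\cong K[G/P]\times M_2(K)^{(p-1)/2}$. Accordingly, $\OO_L$ is the direct sum of $\OO_F$ and the lattices $\OO_F\alpha^i\oplus\OO_F\alpha^{p-i}$, one for each matrix factor. Each of the latter is a sum of two lattices in the simple module $K^2$. After scaling and a change of basis, these are $\OO_K\oplus\OO_K$ and $\OO_K\oplus\pi^m\OO_K$ for some $m\geq0$. They are the two columns of the order
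\[
\begin{pmatrix}\OO_K&\OO_K\\ \pi^m\OO_K&\OO_K\end{pmatrix}
\]
of matrices that preserve both. Hence $\OO_L$ is free over $\A$.
\end{proof}

\subsection{Shortening the cycles}
From now on, $L/K$ is totally ramified and $0<a<p$. Let $d$ be as in Theorem~\ref{thm:dihedral}. It is odd and prime to $a$. For $c\in\{0,1\}$, define $H_c\colon\Z\to\Z$ by
\[
H_c(i)=\fl{\frac{id-ca}{2a}}\quad(0\leq i<a),\qquad H_c(i+a)=H_c(i)+\frac{d-1}{2}.
\]
Call a pair $(c,i)$ \emph{maximal} if
\[
H_c(i+t)-H_c(i)\geq H_{c'}(i'+t)-H_{c'}(i')
\]
for all $t\geq0$ and all pairs $(c',i')$ with $i'\equiv i\pmod2$.

\begin{lemma}\label{lem:shorten}
The extension $L/K$ is exceptional if and only if maximal pairs $(c,i)$ exist for both values of $c$, and $i$ has the same parity in all of them.
\end{lemma}

\begin{proof}
We have $b\equiv p+a\pmod{2p}$. Adding $2p$ to $b$ in the definition of $\varphi$ leaves $\bar\varphi$ unchanged and adds $k$ to every $h_k(u)$. So in finding the minimal vertices we may take $b=p+a$. Then $h_1$ takes only the values $0$ and $1$, and $h_2\geq1$.

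The \emph{word} of a vertex $u$ is the sequence $h_1(u),h_1(\bar\varphi(u)),\dots$. It has no two consecutive zeros, and more than half of the letters in a period are ones. So it factors uniquely as
\[
(01)^{l_1}\,1\,(01)^{l_2}\,1\cdots\qquad(l_i\geq0).
\]
Put $S_t(u)=l_1+\dots+l_t$. We always have $h_k(u)\geq\fl{k/2}$. For $t\geq1$ and $k\equiv t\pmod 2$, we have $h_k(u)\geq(k+t)/2$ if and only if $k\geq2S_t(u)+t$. Therefore
\begin{equation}\label{eq:dominate}
h_k(u)\leq h_k(u')\text{ for all }k\iff S_t(u)\geq S_t(u')\text{ for all }t .
\end{equation}

Call a vertex \emph{initial} if the two letters preceding it in its cycle are both $1$. Let $u_i$ $(i\in\Z)$ be the successive initial vertices of a cycle. The letters from $u_i$ to $u_{i+1}$ form a word $(01)^{\ell_i}1$ of odd length, so the weights of the $u_i$ alternate. The vertex $u_i$ has exponents $(\ell_i,\ell_{i+1},\dots)$. A vertex strictly between $u_i$ and $u_{i+1}$ has exponents $(\ell',\ell_{i+1},\dots)$ if it has the weight of $u_i$, and $(0,\ell',\ell_{i+1},\dots)$ if it has the weight of $u_{i-1}$. In both cases $\ell'<\ell_i$. Its sums $S_t$ are thus at most those of $u_i$ or $u_{i-1}$ respectively, with strict inequality for some $t$. By \eqref{eq:dominate}, the minimal vertices are exactly the initial vertices that maximise every $S_t$ among the initial vertices of the same weight.

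It remains to compute the $\ell_i$. For $c\in\{0,1\}$, one cycle consists of the residues of $cp+jb$ for $j=1,\dots,p-1$, and the vertex in position $j$ has weight $c+j$. We regard positions as periodic modulo $p-1$. Put
\[
\psi(j)=2\fl{\frac{cp+jb}{2p}}-c-j\quad(1\leq j\leq p),\qquad\psi(j+p-1)=\psi(j)+a .
\]
The two formulas agree on $\psi(p)$. The function $\psi$ increases by $1$ at each letter $1$ and decreases by $1$ at each letter $0$. So we may number the initial vertices in such a way that $u_i$ is in the first position $j$ with $\psi(j)=i$.

For $1\leq j\leq p$, the value $\psi(j)$ is the largest integer that is congruent to $c+j$ modulo $2$ and does not exceed $ja/p$. It follows that $\psi(j)<0$ for $j\leq0$. Hence, for $0\leq i<a$, the position of $u_i$ is the least $j>ip/a$ with $j\equiv c+i\pmod 2$, namely
\[
c+i+2+2\fl{\frac{i(p-a)-ca}{2a}} .
\]
Increasing $i$ by $a$ increases the position by $p-1$. Thus $u_i$ has weight $i$, and
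\[
\ell_i=H_c(i+1)-H_c(i)+\frac{p-a-d}{2a}\qquad(i\in\Z).
\]
So $u_i$ is minimal if and only if $(c,i)$ is maximal. Now apply Corollary~\ref{cor:criterion}.
\end{proof}

If $d=1$, then the functions $H_c$ are constant. Every pair is then maximal, and $L/K$ is not exceptional. Assume from now on that $d\neq1$, and put
\[
r=|d|,\qquad B=|d-1|/2 .
\]
Define $Z(s)=\fl{sa/r}$ for $0<s<r$. If $d<0$, also define $Z(0)=0$ and $Z(r)=a-1$. This defines $Z$ on $2B$ consecutive integers, and we extend it to $\Z$ by $Z(s+2B)=Z(s)+a$. We have
\begin{equation}\label{eq:sym}
Z(r-s)=a-1-Z(s),
\end{equation}
so $Z$ takes both even and odd values. Put $D_t(s)=Z(s+2t)-Z(s)$. Call an index $s$ \emph{optimal} if, for all $s'\in\Z$ and $t\geq0$,
\begin{equation}\label{eq:optimal}
D_t(s)\leq\begin{cases}D_t(s')&\text{if }Z(s')\equiv Z(s)\pmod2,\\ D_t(s')+1&\text{otherwise.}\end{cases}
\end{equation}
Since $D_{t+B}(s)=D_t(s)+a$, it suffices to check this for $t<B$.

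\begin{lemma}\label{lem:optimal}
The extension $L/K$ is exceptional if and only if there are both even and odd optimal indices $s$, and $Z(s)$ has the same parity for all of them.
\end{lemma}

\begin{proof}
Call the integers $Z(s)$ with $s\equiv c\pmod2$ the \emph{$c$-marks}. Each period of length $a$ contains $B$ of them. We claim that $H_c(i+1)-H_c(i)$ equals the sign of $d$ if $i$ is a $c$-mark, and equals $0$ otherwise. For $0\leq i\leq a-2$ this is immediate from the formula for $H_c$. For $i=a-1$ it follows because the total change over a period is $(d-1)/2$.

Suppose that $d>0$. Then $(c,i)$ is maximal if and only if, for every $k$, the number of $c$-marks in $[i,i+k)$ is as large as possible among pairs with the same parity of $i$. Taking $k=1$ forces $i$ to be a $c$-mark $Z(s)$. The condition then says that, for every $t$, the distance $D_t(s)$ from $i$ to the $(t+1)$st mark in $[i,\infty)$ is as small as possible. Comparison with the starting point $Z(s')$ or $Z(s')-1$, whichever has the parity of $i$, shows that \eqref{eq:optimal} is necessary. It is also sufficient, as one sees by applying it to the first mark $Z(s')$ at or after any given starting point. This proves the lemma for $d>0$, by Lemma~\ref{lem:shorten}.

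Suppose that $d<0$. Then $(c,i)$ is maximal if and only if the intervals $[i,i+k)$ contain as few $c$-marks as possible. By taking complements in a period, this holds if and only if the intervals $[i-k,i)$ contain as many as possible. By \eqref{eq:sym}, the reflection $y\mapsto a-1-y$ takes the $c$-marks in $[i-k,i)$ to the $(1-c)$-marks in $[a-i,a-i+k)$. As $a$ is even, the previous argument applies.
\end{proof}

\subsection{Comparison of the two cycles}
If $r\geq3$, write
\[
a=qr+\gamma,\qquad 0<\gamma<r .
\]
Then $q\geq1$ and $q\equiv\gamma\pmod2$. We single out three cases, and in each we define even integers $z$ and $\rho$.
\[
\begin{array}{c|c|c|c}
\text{case}&\text{conditions}&z&\rho\\ \hline
\mathrm A&d>1,\ q\text{ even}&q&\gamma\\
\mathrm B&d>1,\ q\text{ odd}&q+1&r-\gamma\\
\mathrm C&d<-1,\ q\text{ even}&q&\gamma
\end{array}
\]
Put $z_s=Z(s+1)-Z(s)$, so that $D_1(s)=z_s+z_{s+1}$. For $1\leq s\leq r-2$ we have $z_s\in\{q,q+1\}$. More precisely,
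\begin{equation}\label{eq:beatty}
\begin{aligned}
z_s=q+1&\iff s=\fl{ir/\gamma}\text{ for some }0<i<\gamma,\\
z_s=q&\iff s=\fl{ir/(r-\gamma)}\text{ for some }0<i<r-\gamma .
\end{aligned}
\end{equation}
The remaining values in a period are $z_0=2q+1$ if $d>0$, and $z_{-2}=z_0=q$, $z_{-1}=1$ if $d<0$.

\begin{lemma}\label{lem:compare}
If $L/K$ is exceptional, then we are in case $\mathrm A$, $\mathrm B$ or $\mathrm C$, and $2\rho$ divides $d-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:optimal}, there are optimal indices $s_0$ and $s_0+\delta$, with $s_0$ even and $\delta$ odd, at which $Z$ has the same parity. Then $D_t(s_0)=D_t(s_0+\delta)$ for all $t$. By periodicity,
\begin{equation}\label{eq:shift}
Z(s+\delta)-Z(s)\text{ takes a constant even value for }s\text{ even}.
\end{equation}
In particular, $D_1(s+\delta)=D_1(s)$ for even $s$. Only the class of $\delta$ modulo $2B$ matters here. If $d=-1$, then $Z(s)\equiv s\pmod 2$, which contradicts \eqref{eq:shift}. So $r\geq3$.

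Suppose that $d>0$. By \eqref{eq:sym} we have $D_1(-1)=D_1(0)=2q+1+z_1$. For the other indices $1\leq s\leq r-3$ in a period,
\[
D_1(s)\leq\lceil2a/r\rceil=q+z_1+1<D_1(0).
\]
Hence $\delta\equiv-1\pmod{2B}$, and \eqref{eq:shift} says that $z_s$ takes a constant even value for odd $s$. This value is $z$.

Suppose that $d<0$ and $q\geq2$. Then $D_1(-2)=D_1(-1)=q+1$, and the other values of $D_1$ in a period are at least $2q>q+1$. Hence $\delta\equiv1\pmod{2B}$, and $z_s$ takes a constant even value for even $s$. This value is $z_0=q$, so we are in case C.

Suppose that $d<0$ and $q=1$. If $\gamma=1$, then $Z(s)=s$ and every index is optimal, contrary to Lemma~\ref{lem:optimal}. If $\gamma>1$, put $\kappa=\fl{r/\gamma}\geq 1$. By \eqref{eq:beatty}, the sequence $(z_s)$ has a maximal run of $2\kappa+1$ ones beginning at $s=-\kappa-1$, and every other run of ones in a period has length at most $\kappa$. So each of the sequences $(D_1(s))_{s\text{ even}}$ and $(D_1(s))_{s\text{ odd}}$ has a unique longest run of twos in a period, of length $\kappa$. These two runs begin at $-\kappa-1$ and $-\kappa$, in some order, and translation by $\delta$ must match them. As $Z(-\kappa)-Z(-\kappa-1)=1$, this contradicts \eqref{eq:shift}.

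We are therefore in case A, B or C. By \eqref{eq:beatty}, the indices $1\leq s\leq r-2$ with $z_s\neq z$ are the integers $\fl{ir/\rho}$ with $0<i<\rho$. They must all be even if $d>0$, and all be odd if $d<0$. Write $r=\kappa\rho+\rho_0$ with $0<\rho_0<\rho$. Then
\[
\fl{ir/\rho}=i\kappa+\fl{i\rho_0/\rho},
\]
and the last term rises from $0$ to $\rho_0-1$ in steps of at most $1$ as $i$ runs from $1$ to $\rho-1$. If $d>0$, it follows that $\kappa$ is even and $\rho_0=1$. If $d<0$, it follows that $\kappa$ is odd and $\rho_0=\rho-1$. In both cases $2\rho$ divides $d-1$.
\end{proof}

\subsection{The classification}

\begin{prop}\label{prop:final}
Suppose that we are in case $\mathrm A$, $\mathrm B$ or $\mathrm C$ and that $2\rho$ divides $d-1$. Put $l=B/\rho$. In case $\mathrm A$, the extension $L/K$ is exceptional. In cases $\mathrm B$ and $\mathrm C$, it is exceptional if and only if $l=1$.
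\end{prop}

\begin{proof}
For $0<i<\rho$, the integer $\fl{ir/\rho}$ equals $2il$ if $d>0$, and $2il-1$ if $d<0$. So \eqref{eq:shift} holds with $\delta=-1$ or $\delta=1$ respectively. The even and odd indices then have the same functions $D_t$ and the same parities of $Z$, and it suffices to work with one class.

We label that class by $m\in\Z$, taking $s=2m-1$ if $d>0$ and $s=2m-2$ if $d<0$. Then $D_1(s)=2z+\eta_m$, where $\eta_m$ has period $B$ and takes the following values for $1\leq m\leq B$.
\[
\begin{array}{c|c|c|c}
\text{case}&l\nmid m&l\mid m,\ m<B&m=B\\ \hline
\mathrm A&0&1&q+1\geq3\\
\mathrm B&0&-1&q\geq1\\
\mathrm C&0&1&1-q\leq-1
\end{array}
\]
In \eqref{eq:optimal} we may replace $D_t(s)$ by
\[
E_t(m)=\eta_m+\dots+\eta_{m+t-1}.
\]
Divide $\{1,\dots,B\}$ into $\rho$ blocks, the $i$th consisting of those $m$ with $(i-1)l<m\leq il$. The parity of $Z$ is constant on each block and alternates from one block to the next. Recall that $\rho$ is even. By Lemma~\ref{lem:optimal}, $L/K$ is exceptional if exactly one $m\in\{1,\dots,B\}$ is optimal, and it is not exceptional if none is. We shall also use the identity
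\begin{equation}\label{eq:long}
E_{B-1}(m)-E_{B-1}(1)=\eta_B-\eta_{m-1}.
\end{equation}

\emph{Case $\mathrm A$.} For $t<B$ and every $m$, we have $E_t(m)\geq\fl{t/l}=E_t(1)$. So $1$ is optimal. For $1<m\leq B$, the difference \eqref{eq:long} is at least $2$, so $m$ is not optimal.

\emph{Case $\mathrm B$ with $l=1$.} For $t<B$ we have $E_t(m)\geq-t=E_t(1)$. For $1<m\leq B$, the difference \eqref{eq:long} is at least $2$. Again $1$ is the only optimal index.

\emph{Case $\mathrm C$ with $l=1$.} For $1\leq t<B$ we have $E_t(m)\geq\eta_B+t-1=E_t(B)$. For $m<B$ we have $E_1(m)\geq E_1(B)+2$. So $B$ is the only optimal index.

\emph{Case $\mathrm B$ with $l\geq2$.} Suppose that $m$ is optimal and lies in the $i$th block. First suppose that $\eta_m\geq0$. Taking $t=1$ shows that no block with the parity of $i$ contains an index with $\eta=-1$. This forces $\rho=i=2$. But then $E_l(m)=\eta_B\geq1$ and $E_l(1)=-1$, which contradicts \eqref{eq:optimal}.

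Hence $m=il$ with $i<\rho$. If $i$ is odd, then the difference \eqref{eq:long} equals $\eta_B\geq1$, and $m$ and $1$ lie in blocks of the same parity. This contradicts \eqref{eq:optimal}. If $i$ is even, take $t=B-m+1$. Then
\[
E_t(m)=\eta_B-(\rho-i)\qquad\text{and}\qquad E_t(m-l)=-(\rho-i+1).
\]
These differ by at least $2$, which is again a contradiction. So no index is optimal.

\emph{Case $\mathrm C$ with $l\geq2$.} The index $B$ lies in an even block. If $m$ lies in an odd block, then $E_l(m)=1\geq E_l(B)+2$. If $m\neq B$ lies in an even block, then $E_1(m)\geq0>E_1(B)$. Finally, $B-1$ and $B$ lie in the same block, and $E_{l+1}(B)=\eta_B+1>E_{l+1}(B-1)$. So no index is optimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dihedral}]
By Proposition~\ref{prop:reduction}, we may assume that $L/K$ is totally ramified and $0<a<p$. We have seen that $L/K$ is not exceptional if $d=1$. By Lemma~\ref{lem:compare} and Proposition~\ref{prop:final}, it is exceptional precisely in the following situations:
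\begin{itemize}
\item case A with $2\gamma\mid d-1$;
\item case B with $2(r-\gamma)=r-1$;
\item case C with $2\gamma=r+1$.
\end{itemize}
As $q\equiv\gamma\pmod2$, the first is condition (ii). In the other two, the equation says that $\gamma=(r+1)/2$, or equivalently that $d$ divides $2a-1$. Given this, $q$ is odd if $r\equiv1\pmod4$ and even if $r\equiv3\pmod 4$. So for either sign of $d$, the requirement on $q$ says that $d\equiv1\pmod4$. This is condition (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
Suppose that $L/K$ is exceptional. Both conditions of Theorem~\ref{thm:dihedral} imply that $d\equiv1\pmod4$ and $d\neq1$. For $a\leq6$, this leaves only $(a,d)=(4,-3)$ and $(6,5)$, and these satisfy neither condition. Hence $a\geq8$ and $p\geq11$. If $p=11$, then $(a,d)$ is $(8,3)$ or $(10,1)$, which is impossible. So $p\geq13$. Finally, $b\equiv p+a\pmod{2p}$ gives $b\geq p+a$, and so
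\[
e_K=\frac{a+(p-1)b}{2p}\geq\frac{p+a-1}{2}\geq10 .\qedhere
\]
\end{proof}

\begin{remark}
Each of the three cases occurs. By Lemma~\ref{lem:exist}, any even $a$ with $0<a<p$ is realised by taking $b=p+a$ and $e_K=(p+a-1)/2$. The pairs $(p,a)=(17,12)$, $(13,8)$ and $(37,8)$ give exceptional extensions in cases A, B and C respectively.
\end{remark}

\end{document}
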